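\documentclass{amsart}
\usepackage{amssymb}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theoremA}{Theorem A}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}\newcommand{\K}{\mathbb K}
\newcommand{\bS}{\mathbb S}
\newcommand{\fM}{\mathfrak M}\newcommand{\fN}{\mathfrak N}
\newcommand{\fW}{\mathfrak W}\newcommand{\fX}{\mathfrak X}
\newcommand{\fg}{\mathfrak g}\newcommand{\ft}{\mathfrak t}
\newcommand{\Dol}{\mathfrak D}\newcommand{\tDol}{\widetilde{\mathfrak D}}
\newcommand{\aDol}{\widetilde{\mathfrak D}^{\mathrm{alg}}}
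\newcommand{\x}{\mathbf x}\newcommand{\y}{\mathbf y}\newcommand{\bu}{\mathbf u}
\newcommand{\tH}{\tilde H}\newcommand{\tLam}{\tilde\Lambda}
\newcommand{\cO}{\mathcal O}\newcommand{\Oh}{\mathcal O^{\hbar}}
\newcommand{\cP}{\mathcal P}\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}\newcommand{\cN}{\mathcal N}
\newcommand{\cF}{\mathcal F}\newcommand{\cT}{\mathcal T}
\newcommand{\cW}{\mathcal W}\newcommand{\cI}{\mathcal I}
\newcommand{\dq}{\mathsf{dq}}\newcommand{\DQ}{\mathsf{DQ}}
\newcommand{\hh}{\mathsf h}\newcommand{\Coh}{\mathsf{Coh}}
\DeclareMathOperator{\Hom}{Hom}\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Ext}{Ext}\DeclareMathOperator{\End}{End}

\begin{document}

\title{Mirror symmetry for hypertoric varieties via quantized line bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
McBreen and Webster proved that coherent sheaves supported on the central fiber of an additive hypertoric variety are derived equivalent to a category of DQ-modules on a Dolbeault hypertoric manifold. We give a short proof. Each summand of the tilting bundle is sent to an explicit, locally principal left ideal in the quantized structure sheaf of the mirror. That this gives an equivalence follows from the weight decomposition of the Weyl algebra and from one vanishing lemma for toric line bundles, used once on each side.
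\end{abstract}

\maketitle

\section{Introduction}

Line bundles are the most computable objects in toric geometry: their cohomology can be read off from a polyhedron. In this paper we reduce the hypertoric mirror symmetry theorem of McBreen and Webster \cite{MW} to that computation.

A unimodular subtorus $T\subset(\C^*)^n$, with quotient $G$, determines two spaces. On the $B$-side is the {\bf additive hypertoric variety} $\fM$, which resolves an affine cone with vertex $o$. We write $\Coh(\fM)_o$ for the category of coherent sheaves set-theoretically supported over $o$. On the $A$-side is the {\bf Dolbeault hypertoric manifold} $\Dol$ of Hausel and Proudfoot, which depends on a generic parameter $\zeta$. Its {\bf core} is a union of toric Lagrangians, and each of these supports a simple module over a deformation quantization of $\Dol$. These modules generate an abelian category $\dq$ and a dg category $\DQ$. The corresponding dg category on the universal cover is $\widetilde\DQ$. The main theorem of \cite{MW} is the following.

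\begin{theoremA}[McBreen--Webster]
There are equivalences of dg categories
\[D^b(\Coh(\fM)_o)\cong\DQ,\qquad D^b(\Coh_G(\fM)_o)\cong\widetilde\DQ .\]
They match the $t$-structure defined by a tilting bundle $\cT^\zeta$ on $\fM$ with the natural $t$-structure on DQ-modules.
\end{theoremA}

In \cite{MW}, the category $\DQ$ is described both as $D^b(\dq)$ and as the category generated by the simples among all equivariant DQ-modules. We prove the theorem for both descriptions. The Hodge-theoretic refinement, which \cite{MW} derives afterwards, is not treated here.

The original proof constructs $\cT^\zeta$ by quantization in characteristic $p$. It gives a quadratic presentation of the endomorphism algebra, proves that it is Koszul, and identifies the Koszul dual with the Ext-algebra of the simple DQ-modules. It then builds the functor from projective covers, glued together chart by chart. The tilting property has since been proved in characteristic zero by \v Spenko and Van den Bergh \cite{SV21}, using a theorem of Halpern-Leistner and Sam \cite{HLS}, and directly by Hikita \cite[\S5.8]{Hik}. These papers do not address the $A$-side. Analogues of the $A$-side calculation for microlocal sheaves appear in \cite{GMW,CGH}, where local quiver descriptions are assembled by a descent theorem. The comparison with $\DQ$ made in \cite{GMW} relies on \cite{MW}.

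Our simplification is to work with modules that are \emph{not} supported on the core. We attach to each summand of $\cT^\zeta$ a locally free DQ-module of rank one. Ext groups out of such a module are just sheaf cohomology, and they can be computed on a toric variety. As a result we need no presentation of any algebra, no Koszul duality, no Ext groups between simples, no projective covers and no descent theorem. We take only definitions from \cite{MW}. We also prove the tilting property directly, so that nothing specific to hypertoric varieties is quoted.

Several ingredients have earlier sources. The bundle $\cT^\zeta$ and its endomorphism algebra come from \cite{MW}, following \cite{BLPW}. The proof of Proposition~\ref{prop:gen} is a variant of the Koszul complex induction of \cite{SV17,HLS}. Rounding real points to get line bundles, as in Proposition~\ref{prop:ext}, is familiar from \cite{Bon}. Sorting the weights of a Weyl algebra into chambers goes back to \cite{MV}. For $n=1$ and trivial $T$, our ideals quantize the line bundles of the type $A$ McKay correspondence (compare \cite{KV}), and the projectives of \cite{MW} are quotients of them.

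\section*{Outline of the argument}

\subsubsection*{Part 1: Line bundles on $\fM$}
Section~\ref{sec:B} defines a matrix algebra $\tH$, indexed by the chambers $\x$ of a periodic hyperplane arrangement, with one-dimensional modules $L_\x$. The line bundles $\ell(\x)$ form a tilting generator on $\fM$, and the maps between them form $\tH$.

\subsubsection*{Part 2: Quantized line bundles on $\Dol$}
Section~\ref{sec:A} defines left ideals $\cP_\x$ by the formula \eqref{eq:g}. The algebra $\tH$ acts on their sum $\cP$ by matrix multiplication. If $\cL_\y$ is the simple DQ-module of the chamber $\y$, we show that
\[\cP\otimes^L_{\tH}L_\y\cong\cL_\y,\qquad\RHom(\cP_\x,\cL_\y)\cong\delta_{\x\y}\,\C((\hbar^{1/2})).\]
Theorem A follows from these two formulas by adjunction.

\section{Coherent sheaves on additive hypertoric varieties}\label{sec:B}

\subsection{The periodic arrangement and its algebra}

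Let $T\subset D=(\C^*)^n$ be a subtorus, $G=D/T$ and $d=\dim G$. We regard $\ft_\R$ and $\fg^*_\R$ as orthogonal complements in $\R^n$, with standard basis $\epsilon_i$. We assume that $T$ is {\bf unimodular}: if a coordinate projection $\fg^*_\R\to\R^B$ is bijective, then so is $\fg^*_\Z\to\Z^B$. Equivalently, the coordinates outside $B$ then identify $T$ with $(\C^*)^{n-d}$.

Fix $\zeta\in\ft^*_\R$ and let $V\subset\R^n$ be its preimage, a translate of $\fg^*_\R$. We assume that $\zeta$ is {\bf generic}: at each point of $V$, the coordinates taking integer values are linearly independent on $\fg^*_\R$. A {\bf vertex} is a point $v\in V$ for which $B=B(v)=\{i\mid v_i\in\Z\}$ has $d$ elements. Put
\[\Delta_\x=V\cap(\x+[0,1]^n),\qquad\tLam=\{\x\in\Z^n\mid\Delta_\x\neq\emptyset\}.\]
We call the elements of $\tLam$ {\bf chambers}. By genericity, each nonempty $\Delta_\x$ contains a point with no integer coordinate. The lattice $\fg^*_\Z$ acts on $\tLam$ by translation, with finitely many orbits.

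Let $S=\C[\theta_1,\dots,\theta_n]/(\sum\lambda_i\theta_i\mid\lambda\in\ft)$. For each vertex, $S$ is the polynomial ring on the $\theta_i$ with $i\in B$. Write $r_+=\max(r,0)$ and $\theta^{(\x-\bu)_+}=\prod_i\theta_i^{(x_i-u_i)_+}$. If $\theta_i=0$ in $S$, then the $i$th coordinate is a non-integer constant on $V$, and all chambers have the same $x_i$. Hence $\theta^{(\x-\bu)_+}\ne0$ for all chambers $\bu,\x$.

\begin{definition}
Let $\tH$ be the algebra of finitely supported $\tLam\times\tLam$ matrices whose $(\bu,\x)$ entry lies in $S\,\theta^{(\x-\bu)_+}$. Let $L_\x$ be the one-dimensional module on which a matrix acts by the constant term of its $(\x,\x)$ entry.
\end{definition}

We write $1_\x$ for the diagonal idempotents, and require all modules to satisfy $M=\bigoplus1_\x M$. To treat the two equivalences of Theorem A together, we let $\Gamma$ be either $0$ or $\fg^*_\Z$. Let $\hh_\Gamma$ be the category of $\Gamma$-equivariant $\tH$-modules that are finite iterated extensions of the modules $L^\Gamma_\x=\bigoplus_{\gamma\in\Gamma}L_{\x+\gamma}$.

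\subsection{Cohomology of toric line bundles}

Let $E$ be a real affine space with a lattice of translations. Let $\Delta\subset E$ be a polyhedron with at least one vertex, defined by finitely many inequalities $f_j\ge0$ with integral linear parts $df_j$. Suppose that at each vertex, the $df_j$ with $f_j=0$ form a basis of the dual lattice. Then $\Delta$ defines a smooth toric variety $X$. Each $\Delta^j=\Delta\cap\{f_j=0\}$ defines a divisor $D_j$, which is zero if $\Delta^j$ is empty. Given integers $c_j$ and a lattice vector $m$, Demazure's formula computes the weight $m$ part of the cohomology:
\begin{equation}\label{eq:Dem}
H^*\Big(X,\cO\big(\textstyle\sum c_jD_j\big)\Big)_m\cong H^*\Big(\Delta,\bigcup_{j\in N}\Delta^j;\C\Big),\qquad N=\{j\mid df_j(m)+c_j<0\}.
\end{equation}
This is \cite[Theorem 9.1.3]{CLS}, where the union of facets is replaced by its nerve. If $N$ is empty, the result is $\C$ in degree $0$.

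\begin{lemma}\label{lem:vis}
If $N$ is nonempty and $N=\{j\mid f_j(e)<0\}$ for some point $e\in E$, then \eqref{eq:Dem} vanishes.
\end{lemma}

\begin{proof}
Move each $p\in\Delta$ along the segment $(1-t)p+te$ until some $f_j$ with $j\in N$ vanishes. The stopping time $\min_{j\in N}f_j(p)/(f_j(p)-f_j(e))$ is continuous in $p$. The other $f_j$ are nonnegative on the whole segment. Thus $\Delta$ deformation retracts onto $\bigcup_{j\in N}\Delta^j$.
\end{proof}

\subsection{Additive hypertoric varieties}

Let $D$ act on $\C^{2n}$ so that the coordinates $z_i,w_i$ have degrees $\epsilon_i,-\epsilon_i$. Fix a character $\alpha$ of $T$ that is generic, meaning that it lies in no proper subspace of $\ft^*_\R$ spanned by some of the $\epsilon_i|_\ft$. A point is $\alpha$-semistable exactly when $\alpha$ lies in the interior of the cone spanned by the $T$-degrees of its nonzero coordinates. By unimodularity, $T$ acts freely on the semistable locus. The quotient $Y$ is the smooth toric variety of the polyhedron
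\[\{(a,b)\in\R^n_{\ge0}\times\R^n_{\ge0}\mid(a-b)|_\ft=\alpha\}.\]
The hypertoric variety $\fM\subset Y$ is defined by the equations $\sum\lambda_iz_iw_i=0$ for $\lambda\in\ft$. They cut it out transversally, since a moment map is a submersion where the action is free. The variety $\fM$ is projective over the affine cone $\fN=\operatorname{Spec}H^0(\fM,\cO)$, whose vertex is $o$. For $\x\in\Z^n$, let $\ell(\x)$ be the $G$-equivariant line bundle on $Y$ or $\fM$ whose invariant sections are the functions of degree $\x$.

\subsection{Tilting generators}

\begin{proposition}\label{prop:ext}
For chambers $\bu,\x$ we have $\RHom_\fM(\ell(\bu),\ell(\x))^G\cong1_\bu\tH1_\x$, concentrated in degree $0$. Composition corresponds to multiplication of matrix entries.
\end{proposition}

\begin{proof}
We first compute $H^*(Y,\ell(\x-\bu))^G$. Its weight spaces are indexed by the Laurent monomials $z^aw^b$ with $a-b=\x-\bu$, and the set $N$ in \eqref{eq:Dem} consists of the positions of the negative exponents. Choose $p\in\Delta_\x$ and $p'\in\Delta_\bu$ with no integer coordinates. Then $\delta=(p-p')-(\x-\bu)$ satisfies $|\delta_i|<1$. Put
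\[a'_i=a_i+\tfrac12(1+\delta_i),\qquad b'_i=b_i+\tfrac12(1-\delta_i).\]
The coordinates of $(a',b')$ are negative on $N$ and positive elsewhere. This vector is parallel to the affine span of the polyhedron, because $a'-b'=p-p'\in\fg^*_\R$. So if $N\ne\emptyset$, a point $e$ far enough in the direction $(a',b')$ satisfies the hypothesis of Lemma~\ref{lem:vis}. Only the monomials with $N=\emptyset$ survive, and
\[H^*(Y,\ell(\x-\bu))^G=\C[z_1w_1,\dots,z_nw_n]\cdot z^{(\x-\bu)_+}w^{(\bu-\x)_+}.\]
The equations of $\fM$ form a regular sequence on this module. The Koszul resolution of $\cO_\fM$ therefore shows that $H^*(\fM,\ell(\x-\bu))^G$ is the free $S$-module on the same monomial, with $\theta_i=z_iw_i$. The substitution $z_i\mapsto\theta_i$, $w_i\mapsto1$ respects products and identifies this module with $S\,\theta^{(\x-\bu)_+}$.
\end{proof}

Let $\cT^\zeta=\bigoplus\ell(\x)$, where $\x$ runs over representatives of $\tLam/\fg^*_\Z$. Translating $\x$ by $\fg^*_\Z$ changes only the equivariant structure of $\ell(\x)$.

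\begin{proposition}\label{prop:gen}
If $\cF$ is a complex of quasicoherent sheaves on $\fM$ with $\RHom(\cT^\zeta,\cF)=0$, then $\cF\cong0$.
\end{proposition}

\begin{proof}
The bundles $\ell(\x)$, $\x\in\Z^n$, include all powers of an ample bundle. So it suffices to show that $\RHom(\ell(\x),\cF)=0$ for all $\x\in\Z^n$. We induct on the Euclidean distance from the cube $\x+[0,1]^n$ to $V$. This distance depends only on $\x|_\ft$, and takes finitely many values below any bound. If it is zero, then $\x$ is a chamber.

Otherwise, let $p$ in the cube and $p+\lambda\in V$ realize the distance, so that $0\ne\lambda\in\ft_\R$. Let $J=\{i\mid\lambda_i\neq0\}$, and for $I\subset J$ put $\sigma_I=\sum_{i\in I}\operatorname{sgn}(\lambda_i)\epsilon_i$. If $I\neq\emptyset$, a small step from $p$ in the direction $\sigma_I$ brings us closer to $V$, and so must leave the cube. Taking $I=\{i\}$ gives $p_i=x_i+1$ when $\lambda_i>0$, and $p_i=x_i$ when $\lambda_i<0$. Hence the step in the direction $\sigma_I$ lands in the cube of $\x+\sigma_I$. The inductive hypothesis therefore applies to $\x+\sigma_I$ for all $I\ne\emptyset$.

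By the description of the semistable locus, if $\langle\lambda,\alpha\rangle\ge0$, the coordinates whose degrees pair positively with $\lambda$ have no common zero on $\fM$. If $\langle\lambda,\alpha\rangle\le0$, the same holds for those that pair negatively. In either case, a twist of their Koszul complex is an exact complex whose terms are the bundles $\ell(\x+\sigma_I)$, $I\subset J$, each occurring once. Hence $\RHom(\ell(\x),\cF)=0$.
\end{proof}

We now use two general facts.
\begin{enumerate}
\item[(a)] Let $X$ be smooth and projective over an affine variety. Let $\cT$ be a vector bundle with $\Ext^{>0}(\cT,\cT)=0$ that generates in the sense of Proposition~\ref{prop:gen}, and put $H=\End(\cT)^{\mathrm{op}}$. Then $\RHom(\cT,-)$ and $\cT\otimes^L_H-$ are inverse equivalences between the bounded derived categories of coherent sheaves and of finitely generated $H$-modules \cite[Theorem 7.6]{HV}.
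\item[(b)] Let $\mathsf b$ be a Serre subcategory of an abelian category $\mathsf a$. Suppose that every monomorphism $M'\to M$ with $M'\in\mathsf b$ remains one after composing with some $M\to M''$ with $M''\in\mathsf b$. Then $D^b(\mathsf b)$ is equivalent to the full subcategory of $D^b(\mathsf a)$ of complexes with cohomology in $\mathsf b$ \cite[Theorem 13.2.8]{KS}.
\end{enumerate}

\begin{corollary}\label{cor:B}
The functor $\RHom(\cT^\zeta,-)$ induces equivalences
\[D^b(\Coh(\fM)_o)\cong D^b(\hh_{\fg^*_\Z}),\qquad D^b(\Coh_G(\fM)_o)\cong D^b(\hh_0).\]
Ext groups in $\hh_\Gamma$ agree with those in the category of all $\Gamma$-equivariant $\tH$-modules. In the latter category, objects of $\hh_\Gamma$ have resolutions by finitely generated projectives.
\end{corollary}

\begin{proof}
The $G$-weight spaces of $\Ext^*(\ell(\bu),\ell(\x))$ are the groups $\Ext^*(\ell(\bu),\ell(\x+\gamma))^G$ for $\gamma\in\fg^*_\Z$. By the two propositions, (a) applies to $\cT^\zeta$. Proposition~\ref{prop:ext} also identifies $G$-equivariant $H$-modules with $\tH$-modules, and arbitrary $H$-modules with $\fg^*_\Z$-equivariant $\tH$-modules. The equivalence (a) holds $G$-equivariantly too, since its unit and counit can be tested after forgetting $G$.

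The algebra $H$ is finite over $\C[\fN]$, hence Noetherian. The equivalence commutes with localization on $\fN$, so it matches the complexes with cohomology supported over $o$. Let $\mathfrak m$ be the ideal of $o$. By the Artin--Rees lemma, (b) applies on both sides with $M''=M/\mathfrak m^rM$ for $r\gg0$.

Finally, grade $H$ by total degree in $z,w$. Its degree zero part is spanned by the idempotents of the summands of $\cT^\zeta$. Since $H/\mathfrak m^rH$ is finite dimensional, a finitely generated module is supported at $o$ exactly when all elements of large degree kill it. These are the objects of $\hh_\Gamma$.
\end{proof}

\section{Mirror symmetry via quantized line bundles}\label{sec:A}

The first three subsections recall the definitions of \cite[\S4]{MW} and put them in coordinates.

\subsection{Dolbeault hypertoric manifolds}

Let $\fW$ be the surface glued from planes $\fW_k$, $k\in\Z$, with coordinates $\xi^{(k)},\eta^{(k)}$, by the rule
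\begin{equation}\label{eq:glue}
\xi^{(k+1)}=(\eta^{(k)})^{-1},\qquad\eta^{(k+1)}=\eta^{(k)}\xi^{(k)}\eta^{(k)}.
\end{equation}
The function $q=\xi^{(k)}\eta^{(k)}$ does not depend on $k$. It is the complex moment map for the action of $\C^*$ with weights $1,-1$. Its zero fiber is a chain of projective lines $C_j$, where $C_j$ joins the origins of $\fW_j$ and $\fW_{j+1}$. The real moment map sends $C_j$ onto $[j,j+1]$, and the semistable locus at level $r\in\R$ is $\fW_r=\fW_{\lfloor r\rfloor}\cap\fW_{\lceil r\rceil}$.

The $\zeta$-semistable locus for $T$ in $\fW^n$ is thus the union of the sets $\fW_p=\prod_i\fW_{p_i}$ for $p\in V$, and it is enough to let $p$ run over the vertices. Imposing $\sum\lambda_iq_i=0$ for $\lambda\in\ft$ and dividing by $T$ gives a complex symplectic manifold $\aDol$. The lattice $\fg^*_\Z$ acts on it by shifting charts. The open subset $\tDol=\{|q_i|<1\text{ for all }i\}$ is the universal cover of $\Dol=\tDol/\fg^*_\Z$. The core is the locus where all $q_i$ vanish.

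Fix a vertex $v$. For $j\notin B$, the factor $\fW_{v_j}$ is $T^*\C^*$, with invertible base coordinate $\eta^{(\lfloor v_j\rfloor)}$. By unimodularity, the product of these factors is $T^*T$. For $i\in B$ there is therefore a unique Laurent monomial $\tau_i$ in these base coordinates such that
\[\xi_i=\tau_i\,\xi^{(v_i)},\qquad\eta_i=\tau_i^{-1}\eta^{(v_i)}\]
are $T$-invariant; here $\xi^{(v_i)},\eta^{(v_i)}$ are taken on the $i$th factor. The functions $\xi_i,\eta_i$ identify the reduction $U_v$ of $\fW_v$ with $\C^{2d}$. The charts $U_v$ cover $\aDol$.

The component $\fX_\y$ of the core attached to a chamber $\y$ is the reduction of $\prod C_{y_i}$. It is the smooth projective toric variety of $\Delta_\y$, and it meets $U_v$ exactly when $v\in\Delta_\y$. In that case, for $i\in B$, put
\[(t_i,s_i)=\begin{cases}(\eta_i,\xi_i)&\text{if }v_i=y_i,\\(\xi_i,\eta_i)&\text{if }v_i=y_i+1.\end{cases}\]
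Then $\fX_\y\cap U_v$ is the locus where all $s_i$ vanish. It is the standard toric chart at $v$, and $t_i=0$ is the divisor of the facet $\{p_i=v_i\}$ of $\Delta_\y$.

\subsection{Deformation quantization}

From now on, sheaves are analytic, and $\K=\C((\hbar^{1/2}))$. Give $\cO_{\fW_k}[[\hbar^{1/2}]]$ the Moyal product with $[\xi^{(k)},\eta^{(k)}]=\hbar$. The formulas \eqref{eq:glue}, read as noncommutative products, glue these sheaves of algebras. The noncommutative product $q=\xi^{(k)}\eta^{(k)}$ is again independent of $k$. Let $\cW$ be the resulting sheaf on $\fW^n$. Quantum Hamiltonian reduction gives sheaves of algebras on $\aDol$,
\[\Oh(0)=\Big(\cW\Big/\sum_{\lambda\in\ft}\cW\cdot\textstyle\sum_i\lambda_iq_i\Big)^T,\qquad\Oh=\Oh(0)[\hbar^{-1}].\]
On $U_v$ this is the Moyal algebra in the $\xi_i,\eta_i$, and $q_i=\xi_i\eta_i$ for $i\in B$. The global sections $\theta_i=\hbar^{-1}q_i$ generate a copy of $S$, and their adjoint action is the derivative of the $G$-action.

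The scaling torus acts on $\xi^{(k)},\eta^{(k)},\hbar$ with weights $1-k,k,1$. We write $\bS$ for its double cover, which acts on $\K$ with $\K^\bS=\C$. The torus $\bS G=\bS\times G$ acts on $(\aDol,\Oh)$ and is normalized by $\fg^*_\Z$. The $\theta_i$ are fixed by $\bS G\rtimes\fg^*_\Z$.

\subsection{Equivariant modules}\label{sec:dq}

An {\bf equivariant DQ-module} on $\tDol/\Gamma$ is an $\Oh$-module on $\aDol$, supported on the core, with a compatible holomorphic action of $\bS G\rtimes\Gamma$ that preserves some coherent $\Oh(0)$-lattice. It descends to a sheaf of modules on $\tDol/\Gamma$.

The simple module $\cL_\y$ is supported on $\fX_\y$ and is locally isomorphic to
\begin{equation}\label{eq:L}
\Oh\Big/\sum_{i\in B}\Oh s_i\;\cong\;\cO_{\fX_\y}((\hbar^{1/2})).
\end{equation}
It is $\bS G$-equivariant, and its $G$-action integrates left multiplication by the $\theta_i$. In \cite{MW} it is obtained from a line bundle on $\fX_\y$, viewed as a twisted D-module. The properties just listed determine it up to isomorphism. Indeed, the endomorphism sheaf of \eqref{eq:L} is $\K$ and $\fX_\y$ is simply connected, so the maps between two such modules form a line over $\K$. These maps commute with $G$. A nonzero one can be made $\bS$-invariant by multiplying by a power of $\hbar^{1/2}$ and averaging over the unit circle.

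\begin{definition}
Let $\dq_\Gamma$ be the category of equivariant DQ-modules on $\tDol/\Gamma$ that are finite iterated extensions of the modules $\cL^\Gamma_\y=\bigoplus_{\gamma\in\Gamma}\gamma_*\cL_\y$. Thus $\dq=\dq_{\fg^*_\Z}$ and $\widetilde\dq=\dq_0$.
\end{definition}

\begin{remark}
We compare conventions with \cite{MW}.
\begin{enumerate}
\item There the $G$-action is not given in advance, but is recovered from the semisimple part of left multiplication by the $\theta_i$. This gives the same action. On an object of $\dq_\Gamma$, the difference between $\theta_i$ and the derivative of the $G$-action is an endomorphism that vanishes on each $\cL^\Gamma_\y$, so it is nilpotent.
\item The compatibility of the scaling action with deck transformations is left implicit there. The semidirect product makes it explicit.
\item Our moment map corresponds to the parameter $\phi=(\frac12,\dots,\frac12)$ suggested there. The other permitted parameters differ from it by integral characters. They give equivalent categories, by tensoring with a quantized line bundle \cite[\S5.1]{BPW}.
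\end{enumerate}
\end{remark}

\subsection{The left ideals}

For a vertex $v$ and a chamber $\x$, define a nonzero section of $\Oh(0)$ on $U_v$ by
\begin{equation}\label{eq:g}
g_{v,\x}=\prod_{i\in B,\ x_i\ge v_i}\eta_i\ \cdot\ \prod_{i=1}^nq_i^{(x_i-\lfloor v_i\rfloor)_+}.
\end{equation}

\begin{lemma}
The left ideals $\Oh(0)\,g_{v,\x}$ agree on overlaps. They define a left ideal $\cP_\x(0)\subset\Oh(0)$ that is free of rank one on each chart.
\end{lemma}

\begin{proof}
First work on $\fW$, and fix $j\in\Z$. The section $\eta^{(j)}=\eta^{(k)}q^{j-k}$ is regular on every $\fW_k$ with $k\le j$. It is a unit wherever such a chart meets a chart with $k>j$. So there is a left ideal $\cI_j$ generated by $\eta^{(k)}q^{j-k}$ on $\fW_k$ for $k\le j$, and by $1$ for $k>j$.

Read in $\cW$ on $\fW_v$, the expression \eqref{eq:g} is a $T$-invariant generator of $\cI_{x_1}\boxtimes\dots\boxtimes\cI_{x_n}$. Indeed, it differs from the product of the generators above by a unit on the left, namely a Laurent monomial in the base coordinates. The stalks of $\cW$ and $\Oh(0)$ have no zero divisors. Hence on an overlap two such generators differ by a unique unit, which is $T$-invariant and descends to $\Oh(0)$. For the same reason, $g_{v,\x}$ generates freely.
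\end{proof}

Put $\cP_\x=\cP_\x(0)[\hbar^{-1}]$ and $\cP=\bigoplus_{\x\in\tLam}\cP_\x$. We regard sections of $\cP$ as row vectors. Each $g_{v,\x}$ is an $\bS G$-eigenvector, and translation by $\gamma$ takes it to $g_{v+\gamma,\x+\gamma}$. So $\cP$ is $\bS G\rtimes\fg^*_\Z$-equivariant.

Fix a vertex $v$, and let $A_v$ be the Weyl algebra generated over $\K$ by the $\xi_i,\eta_i$. Then
\[\cP|_{U_v}=\Oh\otimes_{A_v}P_v,\qquad\text{where }P_v=\bigoplus_\x A_v\,g_{v,\x}.\]
For $a\in\Z^B$, put $m(a)=\prod_{a_i\ge0}\xi_i^{a_i}\prod_{a_i<0}\eta_i^{-a_i}$. Define $\bu(a)\in\Z^n$ by $u_i=v_i-1$ if $i\in B$ and $a_i\ge0$, and $u_i=\lfloor v_i\rfloor$ otherwise. The vectors $\bu(a)$ are exactly the chambers containing $v$.

\begin{lemma}\label{lem:rows}
The space $P_v$ is stable under right multiplication by $\tH$, and
\begin{equation}\label{eq:rows}
P_v=\bigoplus_{a\in\Z^B}m(a)\cdot\big(\K\otimes1_{\bu(a)}\tH\big).
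\end{equation}
In particular, $\cP$ is an $(\Oh,\tH)$-bimodule and $P_v$ is a projective right $\tH$-module.
\end{lemma}

\begin{proof}
Write $S_\K=\K\otimes S$. The weight decomposition of the Weyl algebra is $A_v=\bigoplus_am(a)S_\K$, and each summand is free over $S_\K$. In one variable, $m(a+1)\eta$ equals $\hbar\,m(a)\theta$ if $a\ge0$, and $m(a)$ if $a<0$. So in weight $a$, each factor $\eta_i$ of \eqref{eq:g} contributes one extra $\theta_i$ exactly when $a_i\ge0$. This gives
\[A_v\,g_{v,\x}=\bigoplus_am(a)\,S_\K\,\theta^{(\x-\bu(a))_+}.\]
Summing over $\x$ gives \eqref{eq:rows}.
\end{proof}

\subsection{Two computations}

\begin{proposition}\label{prop:tor}
We have $\cP\otimes^L_{\tH}L_\y\cong\cL_\y$, equivariantly for $\bS G$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:rows}, the complex $Q=P_v\otimes^L_{\tH}L_\y$ is concentrated in degree zero. Its part of weight $a$ is $\K$ if $\bu(a)=\y$, and zero otherwise. Thus $Q\neq0$ exactly when $v\in\Delta_\y$.

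In that case, $Q$ is generated over $A_v$ by the image of $g_{v,\y}=\prod_{v_i=y_i}\eta_i$. Let $a$ be the weight of $s_ig_{v,\y}$. Then $a_i=0$ if $v_i=y_i$, and $a_i=-1$ if $v_i=y_i+1$. Either way $\bu(a)\ne\y$, so $s_i$ kills the generator. Since the $A_v$-module $A_v/\sum A_vs_i$ is simple, it is isomorphic to $Q$.

The $s_i$ commute and their symbols form a regular sequence. Their Koszul complex therefore shows that $\Oh\otimes^L_{A_v}Q$ is the module \eqref{eq:L}. Finally, the $\theta_i$ kill $L_\y$, so their adjoint action on $\cP$ induces left multiplication on $\cP\otimes_{\tH}L_\y$. This module thus has the properties that characterize $\cL_\y$ in \S\ref{sec:dq}.
\end{proof}

\begin{example}
Let $n=1$ and let $T$ be trivial, so that $\fM=\C^2$ and $\aDol=\fW$. The coordinate $w$ acts by the inclusions $\cP_{j+1}\subset\cP_j$, and $z$ acts by right multiplication by $\theta$. The Koszul resolution of the origin becomes a resolution $0\to\cP_j\to\cP_{j-1}\oplus\cP_{j+1}\to\cP_j\to\cL_j\to0$.
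\end{example}

Let $\pi\colon\cP_\y\to\cL_\y$ be the surjection given by Proposition~\ref{prop:tor}. The next statement concerns sheaves of modules, with no equivariance imposed.

\begin{proposition}\label{prop:orth}
The complex $\RHom_{\Oh}(\cP_\x,\cL_\y)$ is $\K\pi$ if $\x=\y$, and zero otherwise.
\end{proposition}

\begin{proof}
Let $\cL_\y(0)=\pi(\cP_\y(0))$ and $\cN_\x=\mathcal{H}om(\cP_\x(0),\cL_\y(0))$. Since $\cP_\x$ is locally free and $\fX_\y$ is compact, the complex in question is $R\Gamma(\fX_\y,\cN_\x)[\hbar^{-1}]$. On each chart, $\cN_\x\cong\cO_{\fX_\y}[[\hbar^{1/2}]]$. Its reduction $\overline\cN_\x$ modulo $\hbar^{1/2}$ is a line bundle on $\fX_\y$, and $\pi$ trivializes $\overline\cN_\y$.

We first identify $\overline\cN_\x$. For a vertex $v\in\Delta_\y$, let $I$ be the set of $i\in B$ such that the hyperplane $p_i=v_i$ separates $\Delta_\x$ from $\Delta_\y$. Then
\[g_{v,\y}\;q^{(\x-\y)_+}=\Big(\prod_{i\in I}t_i\Big)\,g_{v,\x}.\]
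Indeed, if $x_i<y_i=v_i$, then $t_i=\eta_i$ occurs in $g_{v,\y}$ but not in $g_{v,\x}$. If $x_i\ge v_i=y_i+1$, then $q_i^{x_i-y_i}=t_i\,\eta_i\,q_i^{x_i-v_i}$. The remaining factors agree. So precomposition with right multiplication by $q^{(\x-\y)_+}$ induces a map $\overline\cN_\x\to\overline\cN_\y=\cO$, given locally by $\prod_{i\in I}t_i$. Let $f_j\geq0$ be the $2n$ inequalities defining $\Delta_\y$, and choose $e_0\in\Delta_\x$ with no integer coordinate. We have shown that
\[\overline\cN_\x\cong\cO\Big(-\sum_{f_j(e_0)<0}D_j\Big).\]

By GAGA, we may compute the cohomology of this bundle by \eqref{eq:Dem}. In weight $m$, an index $j$ lies in $N$ when $df_j(m)<0$, or when $df_j(m)=0$ and $f_j(e_0)<0$. That is, $N=\{j\mid f_j(e_0+rm)<0\}$ for $r\gg0$. Since $\Delta_\y$ is bounded, this set is empty only if $m=0$ and $\x=\y$. By Lemma~\ref{lem:vis}, $H^*(\fX_\y,\overline\cN_\x)$ is $\C\pi$ if $\x=\y$, and zero otherwise.

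The toric charts and their intersections are Stein, so their \v Cech complex computes $R\Gamma(\fX_\y,\cN_\x)$. If $\x=\y$, augment it by $\C[[\hbar^{1/2}]]\pi$. We obtain a complex of complete torsion-free $\C[[\hbar^{1/2}]]$-modules that is exact modulo $\hbar^{1/2}$. It is therefore exact.
\end{proof}

\subsection{The equivalence of categories}

Consider the adjoint functors between $\Gamma$-equivariant $\tH$-modules and $\Gamma$-equivariant $\Oh$-modules,
\[\Phi(M)=\cP\otimes_{\tH}M,\qquad\Psi(\cM)=\bigoplus_{\x\in\tLam}\Hom_{\Oh}(\cP_\x,\cM).\]
The torus $\bS G$ acts on $\Phi(M)$ through $\cP$.

\begin{theorem}\label{thm:A}
The functor $\Phi$ is an equivalence $\hh_\Gamma\to\dq_\Gamma$, with inverse $\Psi(-)^{\bS G}$. For $\cM,\cM'\in\dq_\Gamma$, the natural map
\begin{equation}\label{eq:amb}
\K\otimes\Ext^*_{\dq_\Gamma}(\cM,\cM')\longrightarrow\Ext^*_{\Oh}(\cM,\cM')
\end{equation}
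is an isomorphism, where the target is computed among all sheaves of $\Oh$-modules on $\tDol/\Gamma$.
\end{theorem}

\begin{proof}
By Proposition~\ref{prop:tor} and induction on length, the higher derived functors of $\Phi$ vanish on $\hh_\Gamma$, and $\Phi(L^\Gamma_\y)=\cL^\Gamma_\y$. For $M\in\hh_\Gamma$, the image of $\bigoplus_\x\cP_\x(0)\otimes1_\x M$ is an invariant lattice in $\Phi(M)$. It is coherent: elements of large degree kill $M$, so by \eqref{eq:rows} only finitely many $\x$ contribute on each chart. Thus $\Phi$ is an exact functor $\hh_\Gamma\to\dq_\Gamma$.

The sum defining $\cL^\Gamma_\y$ is locally finite, so it is also a product, and Proposition~\ref{prop:orth} applies to it term by term. By induction on length, the higher derived functors of $\Psi$ vanish on $\dq_\Gamma$, and the unit gives an isomorphism
\begin{equation}\label{eq:unit}
\K\otimes M\cong\Psi\Phi(M)\qquad\text{for }M\in\hh_\Gamma.
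\end{equation}
Taking $\bS G$-invariants is exact, by averaging over the maximal compact subgroup. Hence $\Psi(-)^{\bS G}$ is an exact functor $\dq_\Gamma\to\hh_\Gamma$, and \eqref{eq:unit} gives $M\cong\Psi\Phi(M)^{\bS G}$. The counit $\Phi(\Psi(\cM)^{\bS G})\to\cM$ is then an isomorphism for $\cM=\cL^\Gamma_\y$, and so for all $\cM\in\dq_\Gamma$ by the five lemma. This proves the first claim.

For $M,M'\in\hh_\Gamma$, the derived adjunction and \eqref{eq:unit} give
\[\RHom_{\Oh}(\Phi M,\Phi M')\cong\RHom_{\tH}(M,\K\otimes M')\cong\K\otimes\RHom_{\hh_\Gamma}(M,M').\]
The first two terms are computed $\Gamma$-equivariantly, and the second isomorphism is Corollary~\ref{cor:B}. This proves \eqref{eq:amb}.
\end{proof}

\begin{proof}[Proof of Theorem A]
By Corollary~\ref{cor:B} and Theorem~\ref{thm:A}, the functor $\Phi\circ\RHom(\cT^\zeta,-)$ gives equivalences
\[D^b(\Coh(\fM)_o)\cong D^b(\dq),\qquad D^b(\Coh_G(\fM)_o)\cong D^b(\widetilde\dq).\]
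They are built from derived functors, so they are equivalences of the standard dg enhancements. They match the $t$-structures because $\Phi$ is exact.

In the second description of $\DQ$ and $\widetilde\DQ$, the generators are the $\cL^\Gamma_\y$, and the Ext groups between them are the $\bS$-invariant parts of the Ext groups of sheaves of modules. By \eqref{eq:amb} and $\K^\bS=\C$, these are the Ext groups in $\dq_\Gamma$. The natural functor from $D^b(\dq_\Gamma)$ is therefore fully faithful and has the generators in its image. So the two descriptions agree.
\end{proof}

\end{document}
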